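\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The topology of almost isoclinic Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{abstract}
We show that every connected, noncompact, orientable surface can be properly embedded in $\C^2$ as an almost isoclinic Lagrangian. This answers a question of Lee and Wang, and determines all possible topological types in dimension two. In higher dimensions we prove that a properly immersed almost isoclinic Lagrangian is an open $1$-handlebody, and that it is diffeomorphic to $\R^n$ unless the almost isoclinic condition degenerates at an integrable rate.
\end{abstract}

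\maketitle

\section{Introduction}

This paper studies how a convexity condition on the Gauss map of a Lagrangian submanifold constrains its topology. Let $n\geq 2$. An oriented Lagrangian plane $T\subset\C^n$ is {\it almost isoclinic} if it has an oriented basis
\begin{equation}
\label{AI}
e^{i\theta_1}e_1,\dots,e^{i\theta_n}e_n\qquad\text{with}\qquad|\theta_j-\theta_k|<\frac\pi2\quad\text{for all }j,k,
\end{equation}
where $e_1,\dots,e_n$ is a positively oriented orthonormal basis of $\R^n$. The margin by which this holds is measured by
\[
\Lambda(T):=\prod_{j<k}\cos(\theta_j-\theta_k)\in(0,1].
\]
An oriented Lagrangian submanifold is almost isoclinic if all of its tangent planes are.

This class was introduced by Lee-Wang \cite{LW1}. For the graph of $\nabla\phi$, it contains the condition $\lambda_j\lambda_k>-1$ on the eigenvalues of $\nabla^2\phi$. Conditions of this kind appear in the Bernstein theorems of Yuan \cite{Y} and Tsui-Wang \cite{TW} for the special Lagrangian equation. When $n=2$ the class contains the graphs of area preserving maps, whose mean curvature flow was studied by Wang \cite{W}. Lee-Wang prove that $\log\Lambda$ is concave on the almost isoclinic region of the Lagrangian Grassmannian, and deduce that a complete, connected, almost isoclinic minimal Lagrangian with $\Lambda\geq c>0$ is a plane. In \cite{LW2} they develop the mean curvature flow of almost isoclinic Lagrangians, with graphical hypersurfaces as the model.

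In contrast to that model, the angles in \eqref{AI} may rotate together without bound. Using $SO(n)$ symmetry, Lee-Wang construct properly embedded almost isoclinic copies of $\R^n$ that are not graphs over any of the planes $e^{i\varphi}\R^n$. They then raise the following problem.

\begin{question}[Lee-Wang {\cite[Section 4]{LW1}}]
\label{thequestion}
Do there exist complete, properly embedded, almost isoclinic Lagrangians of other topological types?
\end{question}

We show that the answer is yes, and that in dimension two only the obvious restrictions apply.

\begin{theorem}
\label{maintheorem}
A connected surface without boundary admits a proper almost isoclinic Lagrangian embedding in $\C^2$ if and only if it is orientable and noncompact.
\end{theorem}

There is no restriction on the genus or on the set of ends, and both may be infinite. A properly embedded submanifold is automatically complete.

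To prove the theorem, we view an almost isoclinic surface as a pair of immersions $u,v$ into the plane that induce the same area form. Only the area forms of the two targets matter, so each target can be replaced by any open disc of infinite area. We obtain these discs by cutting the surface itself in two different ways, and we arrange that at every point either $u$ or $v$ is the identity. This makes the pair proper, and leaves exactly one double point for each handle. The double points are then removed by slitting one of the discs.

Most of this flexibility is lost in higher dimensions.

\begin{theorem}
\label{theorem2}
Let $L$ be a connected, properly immersed, almost isoclinic Lagrangian in $\C^n$. Then $L$ admits a Morse exhaustion function whose critical points all have index $0$ or $1$. In particular, $L$ is noncompact and homotopy equivalent to a graph. If $n\geq3$, then:
\begin{enumerate}
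\item $L$ has exactly one end.
\item If $\pi_1(L)$ has finite rank $g$, then $L$ is diffeomorphic to the interior of the boundary connected sum of $g$ copies of $S^1\times D^{n-1}$. When $g=0$ this means $L\cong\R^n$.
\end{enumerate}
\end{theorem}

For example, $S^k\times\R^{n-k}$ never occurs for $2\leq k\leq n$. The remaining $1$-handles are excluded by a weak lower bound on $\Lambda$.

\begin{theorem}
\label{theorem3}
Let $L$ be a complete, connected, immersed, almost isoclinic Lagrangian in $\C^n$. Fix $o\in L$, and let $\lambda(r)$ be the minimum of $\Lambda$ on the closed intrinsic ball of radius $r$ about $o$. If
\begin{equation}
\label{divergent}
\int_0^\infty\lambda(r)\,dr=\infty,
\end{equation}
then $L$ is diffeomorphic to $\R^n$. If in addition $n$ is even, then $L$ is properly embedded.
\end{theorem}

Thus the hypothesis $\Lambda\geq c$ in the Bernstein theorem of \cite{LW1} already determines the topology, without minimality. By Theorem \ref{maintheorem}, condition \eqref{divergent} cannot be dropped when $n=2$. We do not know if it can be dropped for proper embeddings when $n\geq 3$. So in those dimensions we do not answer Question \ref{thequestion} completely: we reduce it to the question of whether $L$ is simply connected.

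The paper is organized as follows. In Section \ref{2} we relate the almost isoclinic condition to the complex null cone, and to area preserving maps when $n=2$. In Section \ref{3} we construct the immersions $u$ and $v$. These are used in Section \ref{4} to prove Theorem \ref{maintheorem}. Section \ref{5} treats higher dimensions, and contains the proofs of Theorems \ref{theorem2} and \ref{theorem3}.

\section{Background and the null cone}
\label{2}

Write points of $\C^n$ as $z=x+iy$, and let $\omega=\sum dx_j\wedge dy_j$. We denote the real Euclidean inner product by $\langle\cdot,\cdot\rangle$, so that the orthogonal complement of a Lagrangian plane $T$ is $iT$. We also use the complex bilinear form and its quadratic form,
\[
z\cdot z':=\sum_{j=1}^n z_jz_j',\qquad q(z):=z\cdot z.
\]
A vector $z$ is {\it null} if $q(z)=0$.

Condition \eqref{AI} is a restatement of the definition in \cite[Section 2]{LW1}. There one asks that some rotation $e^{-i\varphi}T$ be a positively oriented graph over $\R^n$ whose slopes satisfy $1+\lambda_j\lambda_k>0$, and the two are related by $\lambda_j=\tan(\theta_j-\varphi)$. Everything we need in higher dimensions follows from the next lemma.

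\begin{lemma}
\label{null}
Let $T\subset\C^n$ be an almost isoclinic plane, and set $\Lambda=\Lambda(T)$.
\begin{enumerate}
\item There exists $\psi\in\R$ such that ${\rm Re}\left(e^{-2i\psi}q(X)\right)\geq\Lambda|X|^2$ for all $X\in T$.
\item If $\zeta\in\C^n$ is null, its orthogonal projection $\zeta^\top$ to $T$ satisfies $|\zeta^\top|\geq\frac13\Lambda|\zeta|$. In particular, no nonzero null vector is normal to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the midpoint of the largest and smallest angles $\theta_{\max}$ and $\theta_{\min}$. For $X=\sum t_je^{i\theta_j}e_j$ we have
\[
{\rm Re}\left(e^{-2i\psi}q(X)\right)=\sum_j\cos(2\theta_j-2\psi)\,t_j^2\geq\cos(\theta_{\max}-\theta_{\min})|X|^2\geq\Lambda|X|^2.
\]
This proves (1). Now write $\zeta=\zeta^\top+\nu$ with $\nu\in iT$. Since $q(\zeta)=0$, we have $q(\nu)=-\zeta^\top\cdot(\zeta+\nu)$. Applying (1) to $i\nu$ gives
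\[
\Lambda|\nu|^2\leq|q(\nu)|\leq2|\zeta^\top||\zeta|.
\]
Adding the inequality $\Lambda|\zeta^\top|^2\leq|\zeta^\top||\zeta|$ proves (2).
\end{proof}

Now suppose $n=2$. An oriented Lagrangian surface is almost isoclinic if and only if the form
\[
\eta:={\rm Re}(dz_1\wedge d\bar z_2)=dx_1\wedge dx_2+dy_1\wedge dy_2
\]
is positive on it \cite[Section 2]{LW1}. Identify $\C^2$ with $\R^2\times\R^2$ using the linear coordinates
\[
u=(x_1-y_2,\ x_2+y_1),\qquad v=(x_1+y_2,\ x_2-y_1).
\]
A direct computation gives
\[
du_1\wedge du_2=\eta+\omega,\qquad dv_1\wedge dv_2=\eta-\omega.
\]
As observed in \cite{W,LW1}, it follows that a map $(u,v):\Sigma\to\R^2\times\R^2$ from an oriented surface is an almost isoclinic Lagrangian immersion exactly when
\begin{equation}
\label{area}
u^*dA=v^*dA>0,
\end{equation}
where $dA$ is the standard area form. In particular $u$ is then a local diffeomorphism, so $\Sigma$ is noncompact. This proves the ``only if'' part of Theorem \ref{maintheorem}.

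For the converse we use the following special case of a theorem of Greene-Shiohama \cite{GS}. If a surface $U$ is diffeomorphic to $\R^2$, and $\sigma$ is an area form on $U$ of infinite total area, then there is a diffeomorphism $\Phi:U\to\R^2$ with $\Phi^*dA=\sigma$.

\section{Area preserving immersions}
\label{3}

We begin with an extension lemma for area preserving maps of a rectangle. It is an elementary instance of the flexibility of volume preserving immersions \cite{Gr}, and we give a direct proof using Knothe's triangular map \cite{K}. Note that the extension need not be injective.

\begin{lemma}
\label{bridge}
Let $N$ be a connected surface without boundary, with an area form $\sigma$, and let $R=[a,b]\times[-1,1]$. Suppose $\phi_0$ is a smooth map into $N$, defined near the two ends $\{a,b\}\times[-1,1]$ of $R$, with $\phi_0^*\sigma=ds\wedge dt$. Then there is a smooth map $\phi:R\to N$ with $\phi^*\sigma=ds\wedge dt$ that agrees with $\phi_0$ near the two ends.
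\end{lemma}

\begin{proof}
We first ignore the area condition. Extend the two germs of the curve $\phi_0(s,0)$ to an immersed arc $[a,b]\to N$. Thicken this arc to an orientation preserving immersion of a thin band, agreeing with $\phi_0$ near the ends. Together with $\phi_0$, this defines an immersion of a region $\{|t|\leq h_0(s)\}$, where $h_0$ is smooth, positive, and equal to $1$ near $a$ and $b$. Composing with $(s,t)\mapsto(s,h_0(s)t)$ gives an orientation preserving immersion $\phi_1:R\to N$ that agrees with $\phi_0$ near the ends.

We may assume that part of the band runs once around a fixed small annulus in $N$. Repeating this circuit many times, we arrange that $\int_R\phi_1^*\sigma>2(b-a)$.

Write $\phi_1^*\sigma=\rho\,ds\wedge dt$, so that $\rho>0$ on $R$ and $\rho=1$ near the ends. For a smooth function $h:[a,b]\to(0,1]$ equal to $1$ near $a$ and $b$, set
\[
B=\{|t|\leq h(s)\},\qquad m(s)=\int_{-h(s)}^{h(s)}\rho(s,t)\,dt.
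\]
The integral $\int_a^bm$ exceeds $2(b-a)$ when $h\equiv1$, and it can be made arbitrarily small. By continuity we can choose $h$ so that it equals $2(b-a)$. Then
\[
\tau(s,t)=\left(a+\frac12\int_a^sm(s')\,ds',\ \ -1+\frac2{m(s)}\int_{-h(s)}^t\rho(s,t')\,dt'\right)
\]
is a diffeomorphism from $B$ to $R$. Its Jacobian is $\rho$, and it is the identity near both ends. Thus $\phi=\phi_1\circ\tau^{-1}$ has the required properties.
\end{proof}

Let $\Sigma$ be a connected, noncompact, oriented surface. We recall the standard fact that $\Sigma$ can be cut into an open disc along a locally finite family of disjoint, properly embedded lines. To see this, take a Morse exhaustion function with no local maxima, such as a strictly subharmonic one for some complex structure, and a gradient flow with no saddle connections. The ascending curves of the saddles form a locally finite family of disjoint, properly embedded lines. Their complement is the union of the basins of the minima, which are open discs. Choose a maximal tree in the dual graph, and discard the lines corresponding to its edges. The complement of the remaining lines is simply connected, and so is diffeomorphic to $\R^2$.

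Set $I=(-1,1)$. Thicken the remaining lines to a locally finite family of disjoint closed subsets $H_i\subset\Sigma$, with oriented coordinates
\[
(s,t):H_i\longrightarrow[0,10]\times I.
\]
For a subset $A\subset[0,10]\times I$, let $A_i$ denote its copy in $H_i$, and let $A_*=\bigcup_iA_i$. Then for all $0<c\leq c'<10$,
\begin{equation}
\label{cut}
\Sigma\setminus([c,c']\times I)_*\ \cong\ \R^2.
\end{equation}
Fix an area form $\sigma$ on $\Sigma$ of infinite total area that equals $ds\wedge dt$ on each $H_i$. Define two open discs
\[
U=\Sigma\setminus(\{2\}\times I)_*,\qquad V=\Sigma\setminus(\{8\}\times I)_*,
\]
as well as the rectangles $G=[1,3]\times I$ and $G'=[7,9]\times I$. The following proposition is the main step in the proof of Theorem \ref{maintheorem}.

\begin{proposition}
\label{mainprop}
There are smooth maps $u:\Sigma\to U$ and $v:\Sigma\to V$, with $u^*\sigma=v^*\sigma=\sigma$, such that:
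\begin{enumerate}
\item $u$ is the identity outside $G_*$, and $v$ is the identity outside $G'_*$.
\item If $P=(s,t)\in G_i$ and $u(P)\in G'_j$, then $i=j$ and
\begin{equation}
\label{uaffine}
u(P)=\left(8-3(s-2),\,-\frac t3\right).
\end{equation}
\item If $Q=(s,t)\in G'_i$ and $v(Q)\in G_j$, then $i=j$ and
\begin{equation}
\label{vaffine}
v(Q)=\left(2-3(s-8),\,-\frac t3\right).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The map $u$ has to avoid the line $s=2$ in $H_i$. We therefore stretch $G_i$ into a long thin band, which turns back, leaves $H_i$ through $s=0$, returns through $s=10$, and passes once through $G_i'$.

Choose a smooth function $S$ on $[1,1.1]$ with $1\leq S'\leq2$, such that $S(s)=s$ near $s=1$ and $S'=2$ near $s=1.1$. In the coordinates of $H_i$, define
\[
u(s,t)=\begin{cases}
\left(S(s),\ t/S'(s)\right)&1\leq s\leq1.1,\\
\left(8-3(s-2),\ -t/3\right)&1.5\leq s\leq2.5,\\
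\left(4-S(4-s),\ t/S'(4-s)\right)&2.9\leq s\leq3.
\end{cases}
\]
Each piece has Jacobian one, and $u$ is the identity near $s=1$ and $s=3$. The images of the three pieces lie over the intervals $[1,1.2]$, $[6.5,9.5]$ and $[2.8,3]$, respectively. Near $s=1.1$, $1.5$, $2.5$ and $2.9$ the formulas are affine and contract the $t$ direction. So they extend slightly in $s$, and up to $t=\pm1$, with values in $H_i$.

We fill the two remaining gaps using Lemma \ref{bridge}. On $[1.1,1.5]\times[-1,1]$ we apply it with target
\[
N=\Sigma\setminus([2,9]\times I)_*,
\]
which is connected by \eqref{cut}. On $[2.5,2.9]\times[-1,1]$ we apply it with target $N=((2,7)\times I)_i$. In each case $N$ contains the images of both ends of the rectangle, is contained in $U$, and is disjoint from $G'_*$.

This defines $u$ on each $G_i$, and we extend it by the identity. The result is smooth, since the sets $G_i$ are closed and locally finite. Of the five pieces of $u|_{G_i}$, only the middle one has image meeting $G'_*$, which proves (2).

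The change of coordinates $(s,t)\mapsto(10-s,-t)$ on each $H_i$ preserves $ds\wedge dt$. It interchanges $G$ with $G'$, $U$ with $V$, and \eqref{uaffine} with \eqref{vaffine}. Repeating the construction in these coordinates produces $v$.
\end{proof}

\section{Proof of Theorem \ref{maintheorem}}
\label{4}

Let $\Sigma$ be connected, noncompact and oriented, and let $u,v$ be given by Proposition \ref{mainprop}. We first show that $(u,v):\Sigma\to U\times V$ is proper. Constructions of proper harmonic maps often make two coordinates large on complementary parts of the boundary (see for instance \cite{AL}), and property (1) plays that role here.

\begin{lemma}
\label{proper}
The map $(u,v):\Sigma\to U\times V$ is proper.
\end{lemma}

\begin{proof}
Let $K\subset U$ and $K'\subset V$ be compact. Since $G_*$ and $G'_*$ are disjoint, every $P\in\Sigma$ satisfies $u(P)=P$ or $v(P)=P$. Thus the preimage of $K\times K'$ is a closed subset of the compact set $K\cup K'\subset\Sigma$.
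\end{proof}

Next we locate the double points.

\begin{lemma}
\label{double}
If two distinct points of $\Sigma$ have the same image under $(u,v)$, then they are the points $(2,0)$ and $(8,0)$ of some $H_i$.
\end{lemma}

\begin{proof}
The map $u$ is injective on $\Sigma\setminus G_*$, and $v$ is injective on $\Sigma\setminus G_*'$. So one of the two points, say $P$, lies in $G_*$, and the other, say $Q$, lies in $G'_*$. Then $v(P)=P$ and $u(Q)=Q$, and therefore
\[
u(P)=Q,\qquad v(Q)=P.
\]
By Proposition \ref{mainprop}, both points lie in the same $H_i$, and both \eqref{uaffine} and \eqref{vaffine} apply. Writing $P=(s,t)$, we obtain
\[
(s,t)=v(u(P))=\left(2+9(s-2),\,\frac t9\right).
\]
Hence $P=(2,0)$ and $Q=(8,0)$.
\end{proof}

We remove the double points by slitting $V$. Set
\[
V_0=V\setminus(\{2\}\times[0,1))_*,\qquad\Sigma_0=v^{-1}(V_0).
\]
The slits lie in $G_*$, so parts (1) and (3) of Proposition \ref{mainprop} determine their preimage:
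\[
\Sigma_0=\Sigma\setminus\Big(\{2\}\times[0,1)\ \cup\ \{8\}\times(-1,0]\Big)_*.
\]
The important point is that each slit cuts only half way across the thin band $v(G_i')$, so no handle is severed. Indeed, $G\setminus(\{2\}\times[0,1))$ is diffeomorphic to $G$ by a map that is the identity near $s=1$ and $s=3$. The same holds for $G'$ and its slit. Consequently
\[
\Sigma_0\cong\Sigma,\qquad V_0\cong V\cong\R^2.
\]

Now consider the immersion $(u,v):\Sigma_0\to U\times V_0$. It is injective by Lemma \ref{double}. It is proper by Lemma \ref{proper}, because $\Sigma_0$ is the full preimage of $U\times V_0$.

Both $U$ and $V_0$ have full measure in $\Sigma$, and so have infinite area. By the theorem of Greene-Shiohama, there are diffeomorphisms $\Phi:U\to\R^2$ and $\Psi:V_0\to\R^2$ that pull $dA$ back to $\sigma$. The map
\[
(\Phi\circ u,\ \Psi\circ v):\Sigma_0\longrightarrow\R^2\times\R^2
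\]
is a proper injective immersion, hence a proper embedding. Both of its components pull $dA$ back to $\sigma$. By \eqref{area} it is Lagrangian and almost isoclinic, and Theorem \ref{maintheorem} is proved.

\section{Higher dimensions}
\label{5}

We now prove Theorem \ref{theorem2}. Bounding the index of an exhaustion function is the classical method of Andreotti-Frankel \cite{AF}, which was applied to partial convexity conditions by Sha \cite{S} and Wu \cite{Wu}. Here the squared distance $|z|^2$ is not adapted to the problem. We use instead a smoothing of
\[
|z|^2+2|x\wedge y|,
\]
which is the square of the norm defining the Lie ball. Where this function is smooth its gradient is null, so by Lemma \ref{null} it has no critical points on $L$. Its singular set has codimension $n-1$, and it has a convex corner in the transverse directions.

Let $L$ be an immersed almost isoclinic Lagrangian. After a translation, we may assume its image misses the origin. Set $a(z)=x\wedge y\in\bigwedge^2\R^n$, and note that $a(e^{i\theta}z)=a(z)$. For a smooth positive function $\varepsilon$ on $L$, define
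\[
f_\varepsilon=|z|^2+2\sqrt{|a|^2+\varepsilon^2}.
\]

We first compute its differential at a point. Choosing $\theta$ so that $q(e^{-i\theta}z)\geq0$, we can write
\begin{equation}
\label{normalform}
z=e^{i\theta}(r_1e_1+ir_2e_2),\qquad r_1\geq r_2\geq0,
\end{equation}
with $e_1,e_2\in\R^n$ orthonormal. Then $a(z)=r_1r_2\,e_1\wedge e_2$. Put
\[
b=(a,\varepsilon)\in{\textstyle\bigwedge^2}\R^n\oplus\R,\qquad\kappa=\frac{|a|}{|b|}\in[0,1).
\]
Differentiating $f_\varepsilon=|z|^2+2|b|$ gives
\begin{equation}
\label{gradient}
\frac12\,df_\varepsilon=\langle\xi,\cdot\,\rangle+\frac{\varepsilon}{|b|}\,d\varepsilon,\qquad\xi=e^{i\theta}\big((r_1+\kappa r_2)e_1+i(r_2+\kappa r_1)e_2\big).
\end{equation}
Observe that
\begin{equation}
\label{qxi}
|\xi|\geq r_1,\qquad q(\xi)=e^{2i\theta}(1-\kappa^2)(r_1^2-r_2^2).
\end{equation}

\begin{proposition}
\label{index}
For every compact set $K\subset L$ there exists $\delta>0$ with the following property. If $p\in K$ is a critical point of $f_\varepsilon$, and $\varepsilon+|\nabla\varepsilon|+|\nabla^2\varepsilon|<\delta$ at $p$, then the Hessian of $f_\varepsilon$ at $p$ is positive definite on a subspace of dimension $n-1$.
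\end{proposition}

\begin{proof}
Suppose not. Then there are positive functions $\varepsilon_j$ and critical points $p_j\to p$ of $f_{\varepsilon_j}$ at which the conclusion fails, such that the $2$-jet of $\varepsilon_j$ at $p_j$ tends to zero. Let $b_j$ and $\kappa_j$ be the corresponding values at $p_j$. Passing to a subsequence, we may assume that the data $e^{i\theta},r_1,r_2,e_1,e_2,\kappa$ at $p_j$ converge, and we denote the limits by the same letters. Thus $r_1>0$ and $\kappa\in[0,1]$.

By \eqref{gradient}, the limiting vector $\xi$ is normal to $L$ at $p$. It is nonzero, so by Lemma \ref{null} it is not null. Then \eqref{qxi} forces $\kappa<1$. It follows that
\[
|b_j|=\frac{\varepsilon_j(p_j)}{\sqrt{1-\kappa_j^2}}\longrightarrow0,
\]
and hence $r_2=0$. Multiplication by $e^{-i\theta}$ preserves both $a$ and the almost isoclinic condition, so we may assume $\theta=0$. The position of $p$ is now the real vector $r_1e_1$.

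We claim that $da$ has rank at least $n-1$ on $T_pL$. The vector $i\xi$ lies in $T_pL$, and
\[
q(i\xi)=-(1-\kappa^2)r_1^2<0.
\]
By Lemma \ref{null}, the values of $q$ on $T_pL\setminus\{0\}$ lie in an open half-plane whose boundary passes through $0$. So $q$ takes no positive real value on $T_pL$, and in particular $T_pL\cap\R^n=\{0\}$. Therefore $X\mapsto{\rm Im}\,X$ is injective on $T_pL$. Since
\[
da_p(X)=r_1e_1\wedge{\rm Im}\,X,
\]
the kernel of $da_p$ on $T_pL$ has dimension at most one, proving the claim.

By continuity, there are $c>0$ and, for large $j$, subspaces $E_j\subset T_{p_j}L$ of dimension $n-1$ on which $|da(X)|\geq c|X|$. Let $X\in E_j$ be a unit vector, and let $\perp$ denote the component orthogonal to $b_j$. At $p_j$ we have
\[
\nabla^2|b|(X,X)=\frac{|db(X)^\perp|^2}{|b_j|}+\left\langle\frac{b_j}{|b_j|},\nabla^2b(X,X)\right\rangle.
\]
The last term is bounded independently of $j$, as is $\nabla^2|z|^2$. The component of $(da(X),0)$ along $b_j$ has length at most $\kappa_j|da(X)|$, so
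\[
|db(X)^\perp|\geq\sqrt{1-\kappa_j^2}\,|da(X)|-|d\varepsilon_j(X)|\geq\frac c2\sqrt{1-\kappa^2}
\]
for large $j$. Since $|b_j|\to0$, the Hessian of $f_{\varepsilon_j}$ is positive definite on $E_j$ for large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Cover $L$ by a locally finite family of compact sets. Using a partition of unity, choose a positive function $\varepsilon$ that satisfies the smallness condition of Proposition \ref{index} on each of them. Since $f_\varepsilon\geq|z|^2$ and the immersion is proper, $f_\varepsilon$ is an exhaustion function. At every point, either its differential is nonzero or its Hessian is positive definite on a subspace of dimension $n-1$. Both of these properties of $f_\varepsilon$ are open in the strong $C^2$ topology, in which Morse functions are dense. So we obtain a Morse exhaustion function $f$ whose critical points all have index $0$ or $1$.

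By Morse theory \cite{M}, $L$ is homotopy equivalent to a graph. It is noncompact, since a maximum of $f$ would have index $n\geq2$.

Now let $n\geq3$. For large regular values $c$, let $K_c$ be the component of $\{f\leq c\}$ containing a fixed base point. These sets exhaust $L$. Each $K_c$ is compact, connected, orientable, and built from $0$-handles and $1$-handles. So it is a boundary connected sum of some number $g_c$ of copies of $S^1\times D^{n-1}$. Because $n\geq3$, the boundary $\partial K_c$ is connected. Hence $L\setminus K_c$ is connected, which proves (1).

For $c<c'$, the manifold $K_{c'}$ is obtained from $K_c$ by adding a collar, $0$-handles and $1$-handles. As $K_{c'}$ is connected, all of the new $0$-handles can be cancelled, leaving $g_{c'}-g_c$ new $1$-handles. Thus $H_1(K_c)\to H_1(K_{c'})$ is injective, and the rank of the free group $\pi_1(L)$ is $g=\sup g_c$. If $g$ is finite, then $g_c=g$ for large $c$, and the regions between successive sets $K_c$ are products. Therefore $L$ is diffeomorphic to the interior of $K_c$, which proves (2).
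\end{proof}

For Theorem \ref{theorem3} we project along null directions, and use the path lifting argument of Hadamard \cite{H} and Ehresmann \cite{E}.

\begin{proof}[Proof of Theorem \ref{theorem3}]
Translate so that $o$ is mapped to the origin. Let $m=\lfloor n/2\rfloor$, and let $\mathcal W$ be the compact manifold of complex $m$-dimensional subspaces of $\C^n$ consisting of null vectors. For $W\in\mathcal W$, let $\pi_W:L\to W$ be the orthogonal projection. The adjoint of $d\pi_W$ is the map $\zeta\mapsto\zeta^\top$. By Lemma \ref{null}, $\pi_W$ is a submersion, and the horizontal lift of a vector $w\in W$ has length at most $3|w|/\Lambda$.

Consider a horizontal lift of a path $w(t)$ in $W$. Let $\ell(t)$ be the distance from $o$ to the initial point of the lift, plus the length of the lift up to time $t$. Then $\lambda(\ell)\,\ell'\leq3|w'|$, so
\[
\int_{\ell(0)}^{\ell(t)}\lambda(r)\,dr\leq3\,{\rm Length}(w).
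\]
By \eqref{divergent}, $\ell$ stays bounded. Since $L$ is complete, the lift exists along the whole path. Lifting the rays from the origin of $W$ now gives a diffeomorphism
\[
L\cong W\times F_W,\qquad F_W:=\pi_W^{-1}(0).
\]
The fibre $F_W$ is connected because $L$ is. If $n$ is even, then $F_W$ is a point. In this case $L$ is an entire graph over $W\cong\R^n$, and so it is properly embedded.

If $n=2m+1$, then $F_W$ is a line or a circle, and we must exclude the circle. If it occurs for one $W$, then $\pi_1(L)=\mathbb Z$, so it occurs for every $W\in\mathcal W$. Fix $W_0\in\mathcal W$. For $W$ near $W_0$, the implicit function theorem produces a circle in $F_W$ close to $F_{W_0}$. This circle is all of $F_W$, by connectedness. Since $\mathcal W$ is compact, the fibres $F_W$ all lie in one compact subset of $L$.

On the other hand, these fibres cover $L$. Indeed, any $z\in\C^n$ is orthogonal to a complex subspace of dimension $2m$, and every quadratic form on $\C^{2m}$ vanishes on some $m$-dimensional subspace. So $z$ is orthogonal to some $W\in\mathcal W$. It follows that $L$ is compact, contradicting $L\cong W\times S^1$. Thus $F_W\cong\R$, and $L\cong\R^n$.
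\end{proof}

We end with the case left open. By Theorems \ref{theorem2} and \ref{theorem3}, a properly embedded almost isoclinic Lagrangian of dimension $n\geq3$ other than $\R^n$ would be an open handlebody of positive genus, on which $\lambda(r)$ is integrable. The proof of Theorem \ref{maintheorem} does not extend to produce one. It relies on the invariance of \eqref{area} under independent area preserving changes of $u$ and $v$, which is special to dimension two. We expect that no such example exists, but we have not been able to prove this.

\end{document}
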